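# EXACT DRIVING OF ALL LEVELS OF A TIME-DEPENDENT ANHARMONIC QUANTUM OSCILLATOR

Claude

*Autonomous unpublished manuscript*

**Abstract**

The known exact solutions for an oscillator with time-dependent frequency carry every level of one harmonic trap into the same level of another. This paper extends that property to traps of different shape. Each trap is a parabola plus a smooth bounded term of any size, such as a Gaussian barrier or an optical lattice. For any two such traps and any time $T>0$, we construct one smooth real potential that takes every eigenstate of the first trap exactly into the corresponding eigenstate of the second. The potential does not depend on the level and is regular at the nodes. It can also apply any prescribed unitary matrix to finitely many levels.

The result follows from a complete description of the evolution operators generated by potentials of this class. For a generic unitary matrix, the potential and the wave functions are obtained from one linear integral equation. The final Wigner functions and energies of all levels are known exactly.

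**Introduction**

Few potentials allow a complete set of exact solutions of the Schrödinger equation

$$i\partial_t\Psi=-\tfrac12\partial_x^2\Psi+U(x,t)\Psi,\qquad \hbar=m=1. \tag{i.1}$$

The standard example is $U=\Omega^2(t)x^2/2$, solved by Lewis and Riesenfeld [2]. Perepelkin, Sadovnikov, Inozemtseva and Korepanova [1] derived its solutions from the first Vlasov equation

$$\partial_tf_n+\partial_x\big(f_n\langle v\rangle\big)=0,\qquad f_n=|\Psi_n|^2 . \tag{i.2}$$

They prescribe oscillator densities of width $\sigma(t)$ and recover the velocity, the phase and the potential. Put $b=\sqrt2\sigma$ and let $h_n$ be the Hermite functions. Their solution is

$$\Psi_n=b^{-1/2}e^{i\dot bx^2/2b}\,e^{-i(n+1/2)\theta}h_n(x/b),\qquad \Omega^2=\frac1{b^4}-\frac{\ddot b}{b},\qquad \theta(t)=\int_0^t\frac{dt'}{b^2}. \tag{i.3}$$

If $b$ is constant near both ends of a time interval, every level of the initial oscillator ends in the same level of the final one [3]. We ask whether one potential can do this when the shape of the trap changes.

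Earlier answers are partial. Scale-invariant driving [4, 5] treats all levels, but only dilates and translates the trap. Counterdiabatic driving [6, 7] treats all levels and all shapes, but adds an operator that is in general not a potential. The fast-forward method [8–10] uses a potential and allows a change of shape. That potential depends on $n$, and for excited states it is typically singular at the nodes [10]. Numerical optimal control gives approximate gates on a few levels [11].

Control theory studies the more restrictive setting of finitely many scalar controls. There, exact control is known for finitely many states in large time [12], for infinitely many states in projection [13], and for one state on the circle in small time [14]. Approximate control in small time is proved in [15]. To our knowledge, exact transport of all levels by a potential has not been obtained for a general change of shape.

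We solve this problem for the traps

$$U_j(x)=\tfrac12\omega_j^2x^2+u_j(x),\qquad \omega_j>0,\quad j=0,1. \tag{i.4}$$

Let $\mathcal B$ be the space of functions $\int e^{ikx}d\nu(k)$, where $\nu$ is a finite complex measure, with norm $|\nu|(\mathbb R)$. We call $\nu(\{0\})$ the constant term. A real function is *regular* if it and all its derivatives lie in $\mathcal B$. We assume that $u_0$ and $u_1$ are regular. Real Schwartz functions, finite sums of cosines and their combinations are all allowed, with no restriction on size.

In §1 we show that the method of [1] cannot change the shape of a trap. In §2 we extend (i.3) to a family of solutions with prescribed transitions between levels. In §3 we determine all attainable evolution operators. The main result, Theorem 4, is in §4. Proofs are collected in Appendices A–D.

## §1 Limits of a common Vlasov velocity field

All states (i.3) share the velocity field $\langle v\rangle=\dot bx/b$. This property already forces scale invariance.

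**Theorem 1** *Let $\Psi_n=a_n(x,t)e^{i\Phi(x,t)+i\gamma_n(t)}$, $n=0,1$, solve (i.1) with the same real potential. Suppose that $a_n,\Phi,\gamma_n$ are real and smooth, that $a_0>0$, and that $\Psi_n$ is a smooth function of $t$ with values in the Schwartz space. If $a_0,a_1$ are at $t=0$ the two lowest eigenfunctions of a trap (i.4), then*

$$f_0(x,t)=\frac1{b(t)}f_0\Big(\frac{x-c(t)}{b(t)},0\Big) \tag{1.1}$$

*for some functions $b>0$ and $c$.*

Appendix A contains the proof.

A ground state determines its potential up to a constant. A common velocity field therefore leads only to dilated and translated copies of the initial trap. To go further, we prescribe the evolution operator instead of the densities.

## §2 Wave functions with prescribed transitions

Fix a smooth function $b(t)>0$, define $\Omega$ and $\theta$ by (i.3), and put $H=(p^2+x^2)/2$. We use the classical scaling transformation [4, 5], which is checked by substitution. If

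$$i\partial_\theta\varphi=\big(H+V(x,\theta)\big)\varphi, \tag{2.1}$$

then $\Psi$ below solves (i.1) with the potential $U$:

$$\Psi=b^{-1/2}e^{i\dot bx^2/2b}\varphi\Big(\frac xb,\theta(t)\Big),\qquad U=\frac{\Omega^2x^2}2+\frac1{b^2}V\Big(\frac xb,\theta(t)\Big). \tag{2.2}$$

We call a real $V$ *admissible* if $\theta\mapsto V(\cdot,\theta)$ is Bochner integrable in $\mathcal B$, and write $\|V\|=\int\|V(\cdot,\theta)\|_{\mathcal B}\,d\theta$. We call $V$ *regular* if every $\partial_x^jV(\cdot,\theta)$ is a $C^\infty$ function of $\theta$ with values in $\mathcal B$. A regular $V$ is smooth, and all its derivatives are bounded on bounded intervals of $\theta$.

The propagator of (2.1) is $e^{-i\theta H}G_V(\theta,\theta')e^{i\theta'H}$, where

$$i\partial_\theta G_V=\hat V(\theta)G_V,\qquad G_V(\theta',\theta')=I,\qquad \hat V(\theta)=V(x\cos\theta+p\sin\theta,\theta). \tag{2.3}$$

Let $s$ be a unitary $N\times N$ matrix. Its *gate* is the operator $S$ that acts as $s$ on $h_0,\dots,h_{N-1}$ and fixes all other $h_n$. Put $h=(h_0,\dots,h_{N-1})^T$ and $\Gamma(y)=\int_{-\infty}^yhh^Tdx$. Assume that

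$$\det\big(I+(s-I)\Gamma(y)\big)\ne0\quad\text{for all }y\in\mathbb R. \tag{2.4}$$

Define

$$Z(x,y)=-h(x)^T\big(I+(s-I)\Gamma(y)\big)^{-1}(s-I)h(y),\qquad (B\psi)(x)=\psi(x)+\int_x^\infty Z(x,y)\psi(y)\,dy. \tag{2.5}$$

Let $K=B^*B-I$, and let $K(x,y,\theta)$ be the kernel of $e^{-i\theta H}Ke^{i\theta H}$.

**Theorem 2** *Under condition (2.4), for $0<\theta<\pi$ the equation*

$$X(x,y,\theta)+K(x,y,\theta)+\int_{-\infty}^yK(x,y',\theta)X(y',y,\theta)\,dy'=0,\qquad x<y, \tag{2.6}$$

*has a unique square-integrable solution. The potential*

$$V(x,\theta)=\frac{d}{dx}X(x,x+0,\theta) \tag{2.7}$$

*is real, admissible, continuous and bounded. The solutions of (2.1) with initial values $h_n$, $n=0,1,\dots$, are*

$$\varphi_n(x,\theta)=\chi_n(x,\theta)+\int_{-\infty}^x\overline{X(y,x,\theta)}\,\chi_n(y,\theta)\,dy,\qquad \chi_n=e^{-i\theta H}B^*h_n, \tag{2.8}$$

*and $G_V(\pi,0)=S$. For every unitary $s$, the matrix $e^{i\gamma}s$ satisfies (2.4) for all but finitely many $\gamma\in[0,2\pi)$.*

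The argument is presented in Appendix B.

**Remark**

For $s=I$ we have $V=0$, and (2.2) gives the solutions (i.3) of [1]. Equation (2.6) comes from the dressing method of Zakharov and Shabat [16]. Its mechanism is triangular factorization, which Manakov [17] and Zhou [18] used for inverse scattering in the nonstationary Schrödinger equation. Here the data (2.5) are chosen to produce a given gate in half an oscillator period.

## §3 Attainable evolution operators

A change of trap affects infinitely many levels, so gates are not enough. For $z\in\mathbb R^2$ let $D(z)=e^{i(z_1x+z_2p)}$, and put $e_\theta=(\cos\theta,\sin\theta)$. Consider the operators

$$A=\int D(z)\,d\mu(z),\qquad \|A\|=|\mu|(\mathbb R^2), \tag{3.1}$$

where $\mu$ is a finite complex measure. Up to normalization, $\mu$ is the Fourier transform of the Wigner symbol of $A$, so $A$ determines $\mu$ [19].

Let $\mathcal A$ consist of those $A$ for which $\mu$ is absolutely continuous with respect to some finite rotation-invariant measure. Rotation-invariant measures include the point mass at $0$ and uniform measures on circles.

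Let $\mathcal R_\alpha A=e^{i\alpha H}Ae^{-i\alpha H}$; this rotates $\mu$ by the angle $\alpha$. Let $\tau_\zeta$ multiply $\mu$ by $e^{i\zeta\cdot z}$; this is conjugation by a Weyl operator. For $g=(\alpha,\zeta)\in\mathbb R^3$ write $A^g=\mathcal R_\alpha\tau_\zeta A$. Denote by $\mathcal A^\infty$ the set of $A\in\mathcal A$ for which $g\mapsto A^g$ is $C^\infty$ in the norm (3.1). It contains the identity and all operators with Schwartz kernel, hence all gates.

**Theorem 3** *Let $\Theta>3\pi$.*

*(a) The operators $G_V(\Theta,0)$ with admissible $V$ are exactly the unitary elements of $\mathcal A$.*

*(b) The operators $G_V(\Theta,0)$ with regular $V$ supported in $0<\theta<\Theta$ are exactly the unitary elements of $\mathcal A^\infty$.*

*For $\Theta<\pi$ both statements are false.*

Appendix C gives the proof.

The underlying fact is that the measure of $\hat V(\theta)$ lies on the line $\mathbb Re_\theta$. In half a period this line sweeps the plane once, as in quantum tomography [20]. In the norm (3.1), the linearized problem is then solved by an isometry.

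## §4 Wigner functions and energy spectrum after a change of trap

Let $\psi_n^{(j)}$ be the normalized eigenfunctions of the trap $U_j$ in (i.4), in order of increasing energy. Let $E_n^{(j)}$ and $W_n^{(j)}$ be their energies and Wigner functions.

Fix $T>0$. Choose any smooth $b>0$ on $[0,T]$ with

$$b=\omega_0^{-1/2}\text{ near }t=0,\qquad b=\omega_1^{-1/2}\text{ near }t=T,\qquad \Theta=\int_0^Tb^{-2}dt>3\pi. \tag{4.1}$$

Such a function exists for every $T$, since $b$ may be small in the middle of the interval.

**Theorem 4** *There is a regular $V$ for which the potential (2.2) equals $U_0$ near $t=0$ and $U_1$ near $t=T$, and has the following property. The solutions of (i.1) with $\Psi_n(\cdot,0)=\psi_n^{(0)}$ satisfy*

$$\Psi_n(x,T)=e^{i\gamma_n}\psi_n^{(1)}(x)\quad\text{for all }n=0,1,2,\dots \tag{4.2}$$

*with real constants $\gamma_n$. More generally, for any unitary $N\times N$ matrix $s$, one can choose $V$ so that (4.2) holds for $n\ge N$ and $\Psi_n(\cdot,T)=\sum_{m<N}s_{mn}\psi_m^{(1)}$ for $n<N$.*

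The proof occupies Appendix D.

Let $W_n(x,p,t)$ be the Wigner function of $\Psi_n$. The mean energy is defined in [1] by averaging $p^2/2+U$ over $W_n$. Equation (4.2) gives

$$W_n(x,p,T)=W_n^{(1)}(x,p),\qquad \iint\Big(\frac{p^2}2+U(x,T)\Big)W_n(x,p,T)\,dx\,dp=E_n^{(1)} \tag{4.3}$$

for every $n$. By linearity, any mixture $\sum q_nW_n^{(0)}$ becomes $\sum q_nW_n^{(1)}$. Thus a thermal state at any temperature keeps all its populations while, for example, a single well is split into a double well in an arbitrarily short time.

**Remark**

Any two orthonormal $N$-tuples of Schwartz functions are related by a unitary operator that differs from $I$ by a finite-rank Schwartz kernel. Theorem 3(b) therefore maps one tuple exactly to the other.

This applies to the unstable Mathieu oscillator $\Omega^2=1-0.4\cos2t$ of [1]. Take a positive solution $b$ of the equation for $\Omega^2$ in (i.3). The function $b\sin\theta$ solves the Mathieu equation and has infinitely many zeros, because $\Omega^2\ge0.6$. Hence $\theta(T)>3\pi$ for some multiple $T$ of the period. The transformation (2.2) preserves the Schwartz space, so a regular pulse can return any $N$ chosen orthonormal Schwartz states to themselves at time $T$. Repeating the pulse makes their energies periodic. The energy growth found in [1] is then removed for these states, with $\Omega(t)$ unchanged.

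**Conclusions**

One smooth potential can transport the entire spectrum between any two traps (i.4) in any time. The transport of all levels by the solutions of [1] is the case $u_0=u_1=0$. Theorem 3 also identifies every evolution operator that the same class of potentials can produce.

The construction requires control of the potential as a function of both $x$ and $t$. For small $T$ its amplitude is large, and $\Omega^2$ may be negative for part of the time. The least $\Theta$ in Theorem 3 lies between $\pi$ and $3\pi$ and is not determined here. Transport of all levels between traps of different growth, such as $x^2$ and $x^4$, also remains open.

**Appendix A**

*Proof of Theorem 1*

The imaginary part of (i.1) is $\partial_ta_n+\Phi_x\partial_xa_n+\tfrac12\Phi_{xx}a_n=0$. Hence $r=a_1/a_0$ and $\mu=\int_{-\infty}^xf_0\,dx'$ are both annihilated by $\partial_t+\Phi_x\partial_x$. Since $\partial_x\mu>0$, we have $r=\varrho(\mu)$ with $\varrho$ independent of $t$.

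The real parts of (i.1) give $a_0\partial_x^2a_1-a_1\partial_x^2a_0=\lambda(t)a_0a_1$, where $\lambda=2(\dot\gamma_1-\dot\gamma_0)$. Integrating from $-\infty$, we obtain

$$a_0\partial_xa_1-a_1\partial_xa_0=f_0^2\,\varrho'(\mu)=\lambda(t)\int_0^\mu\varrho\,d\mu'. \tag{A.1}$$

At $t=0$ the left side is a nonzero multiple of $\int_{-\infty}^xa_0a_1\,dx'$. It has no zeros, because $a_1$ changes sign once and is orthogonal to $a_0$. Thus $\varrho'\ne0$, and $f_0^2$ is a function of $t$ times a function of $\mu$. Integrating $\partial x/\partial\mu=1/f_0$ gives $x(\mu,t)=b(t)x(\mu,0)+c(t)$, which is (1.1). ∎

**Appendix B**

*Proof of Theorem 2*

**1. Triangular parts.** The operator $A=\int a(z)D(z)\,dz$ has the kernel

$$A(x,y)=\int a(k,y-x)e^{ik(x+y)/2}dk. \tag{B.1}$$

We call $a$ its density. The Hilbert–Schmidt norm is $\|A\|_2=\sqrt{2\pi}\|a\|_{L^2}$. A product of operators corresponds to the twisted convolution of densities, whose modulus is at most $|a|*|a'|$ [19].

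Let $P_\theta$ restrict the density to the half-plane of polar angles $(\theta,\theta+\pi)$. It is an orthogonal projection on Hilbert–Schmidt operators; call its range $\mathcal T_\theta$. By (B.1), $P_0$ restricts the kernel to $x<y$, and $P_\theta=\mathcal R_\theta P_0\mathcal R_{-\theta}$. Therefore:

- $\mathcal T_\theta$ is an algebra, and $\mathcal T_\theta^*=\mathcal T_{\theta+\pi}$;
- $I+\mathcal T_\theta$ is a group, since Volterra equations with square-integrable kernels are solved by the Neumann series;
- $P_\theta$ commutes with multiplication by bounded functions of $x\cos\theta+p\sin\theta$.

**2. Factorization.** The determinant (2.4) tends to $1$ and $\det s$ at the two ends of the line. Hence $Z$ is a Schwartz kernel. We have $B=I+P_0Z$, and substitution of (2.5) gives $(S-I)B=-Z$. So

$$SB=I-P_\pi Z. \tag{B.2}$$

Put $F=I+K=B^*B=(SB)^*(SB)$. This operator is positive and invertible. The density of $K$ is bounded, rapidly decreasing, and continuous off the axis $z_2=0$. Indeed, $P_0Z$ has these properties, and a twisted convolution of two $L^2$ functions is continuous.

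On $\mathcal T_\theta$, the map $T_\theta X=P_\theta(FX)$ is self-adjoint and bounded below by $\|F^{-1}\|_{\rm op}^{-1}$. So there is a unique $X_\theta\in\mathcal T_\theta$ with

$$X_\theta=-P_\theta(KC_\theta),\qquad C_\theta=I+X_\theta. \tag{B.3}$$

This is (2.6), where $X(x,y,\theta)$ is the kernel of $\mathcal R_{-\theta}X_\theta$.

Equation (B.3) says that $FC_\theta\in I+\mathcal T_{\theta+\pi}$. The self-adjoint operator $C_\theta^*FC_\theta$ lies in the same set, so

$$C_\theta^*FC_\theta=I. \tag{B.4}$$

Uniqueness and (B.2) give $C_0=B^{-1}$ and $C_\pi=(SB)^{-1}$.

**3. Bounds.** The operator $\tau_\zeta X_\theta$ solves (B.3) with $\tau_\zeta K$ in place of $K$. The map $\zeta\mapsto\tau_\zeta K$ is smooth in $\|\cdot\|_2$, and the lower bound for $T_\theta$ is unchanged. Hence all $\zeta$-derivatives of $\tau_\zeta X_\theta$ at $0$ are bounded in $\|\cdot\|_2$, uniformly in $\theta$. These derivatives multiply the density by powers of $z$. By the Cauchy–Schwarz inequality, the density $q_\theta$ of $KC_\theta$ satisfies

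$$|q_\theta(z)|\le c_M(1+|z|)^{-M}\quad\text{for every }M,\text{ uniformly in }\theta. \tag{B.5}$$

**4. Differentiation.** Put $\Delta_\epsilon=X_{\theta+\epsilon}-X_\theta$ and

$$A_\epsilon=(P_\theta-P_{\theta+\epsilon})(KC_{\theta+\epsilon})=\int_\theta^{\theta+\epsilon}\!\!\int_{\mathbb R}k\,q_{\theta+\epsilon}(ke_\alpha)D(ke_\alpha)\,dk\,d\alpha .$$

Subtracting the two equations (B.3) gives $\Delta_\epsilon=A_\epsilon-P_\theta(K\Delta_\epsilon)$. Thus

$$\Delta_\epsilon-A_\epsilon=-T_\theta^{-1}P_\theta(KA_\epsilon). \tag{B.6}$$

By (B.5), $\|A_\epsilon\|_2\to0$. So $X_\theta$ is continuous in $\|\cdot\|_2$, and $q_\theta(z)$ is jointly continuous for $z_2\neq0$. For $0<\theta<\pi$ define

$$V(x,\theta)=-i\int k\,q_\theta(ke_\theta)e^{ikx}dk. \tag{B.7}$$

By (B.1) and (B.3), this is (2.7). By (B.5), it is bounded, continuous and integrable with values in $\mathcal B$.

Dominated convergence gives $A_\epsilon/\epsilon\to i\hat V(\theta)$ strongly, together with the adjoints, and with bounded norms. Since $K$ is Hilbert–Schmidt, $KA_\epsilon/\epsilon\to iK\hat V$ in $\|\cdot\|_2$. Moreover,

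$$T_\theta(X_\theta\hat V)=(T_\theta X_\theta)\hat V=-P_\theta(K\hat V).$$

Dividing (B.6) by $\epsilon$ therefore yields, in the strong sense,

$$\partial_\theta C_\theta=i\hat V+iX_\theta\hat V=iC_\theta\hat V(\theta).$$

Differentiating (B.4) now gives $\hat V^*=\hat V$, so $V$ is real. The product $C_\theta G_V(\theta,0)$ has zero derivative. Hence

$$G_V(\theta,0)=C_\theta^{-1}C_0=C_\theta^*B^*.$$

This proves (2.8), and $G_V(\pi,0)=SBB^{-1}=S$.

**5. Genericity.** Since $0<\Gamma(y)<I$, condition (2.4) fails for $e^{i\gamma}s$ exactly when $-e^{i\gamma}$ is an eigenvalue of $M(y)=s^{-1}(\Gamma(y)^{-1}-I)$ for some $y$. We have $M\to0$ as $y\to+\infty$ and $M^{-1}\to0$ as $y\to-\infty$. So eigenvalues of modulus one occur only on a bounded interval. They occur only at zeros of $\det(I-M\otimes\overline M)$, which is real-analytic and tends to $1$ at $+\infty$. There are finitely many such $y$, and hence finitely many exceptional $\gamma$. ∎

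**Appendix C**

*Proof of Theorem 3*

Write $\mathcal A=\mathbb CI\oplus\mathcal A_0$, where the measures in $\mathcal A_0$ have no atom at $0$. Let $\mathcal L\subset\mathcal A_0$ consist of the operators with densities in $L^1(\mathbb R^2)$. Call finite linear combinations of the $|h_m\rangle\langle h_n|$ *Hermite-finite*.

**1. The algebra.** The measure of a product is dominated by $|\mu|*|\mu'|$, and convolution preserves rotation invariance. So $\mathcal A$ is a Banach $*$-algebra, $\mathcal L$ is a closed ideal, and $\|A\|_{\rm op}\le\|A\|$. The convolution of two uniform measures on circles is absolutely continuous. Hence

$$\mathcal A_0\mathcal A_0\subset\mathcal L. \tag{C.1}$$

Formula (B.1) is an isomorphism of Schwartz spaces, so Hermite-finite operators are dense in $\mathcal L$. Elements of $\mathcal L$ are therefore compact. Applying (C.1) to $K^*K$ shows that every $K\in\mathcal A_0$ is compact.

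We need a version of Wiener's lemma (compare [21]): if $A\in\mathcal A$ is invertible on $L^2$, then $A^{-1}\in\mathcal A$. The scalar part of $A$ is nonzero, so we may take $A=I+K$ with $K\in\mathcal A_0$. Write $K^2=E+R$, with $\|E\|<1$ and $R$ Hermite-finite. Put $E_1=(I-E)^{-1}\in\mathcal A$. From $A(I-K)=(I-K)A=I-E-R$ we obtain

$$A^{-1}=(I-K)E_1+A^{-1}RE_1=E_1(I-K)+E_1RA^{-1}.$$

Substitute the second expression into the first. The inverse then appears only in $RA^{-1}R$, which is Hermite-finite. This proves the claim.

It follows that holomorphic functions of elements of $\mathcal A$ lie in $\mathcal A$. By the Cauchy formula, the same holds for the $*$-algebra $\mathcal A^\infty$.

A unitary $S\in I+\mathcal A_0$ has countable spectrum. Choose a ray avoiding it, and the branch of the logarithm with $\log1=0$. Then $S=e^{-iL}$ with $L=i\log S$ self-adjoint. Since $\log\lambda$ is divisible by $\lambda-1$, we have $L\in\mathcal A_0$, and $L\in\mathcal L$ if $S\in I+\mathcal L$.

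**2. Propagators.** An admissible potential has the form $V=\int e^{ikx}a(k,\theta)\,d\rho(k)$, with $\rho$ finite and even and $a\in L^1(d\rho\,d\theta)$. Then $\hat V(\theta)=\int D(ke_\theta)a(k,\theta)\,d\rho(k)$.

For $V$ supported in a bounded interval, write $G_V$ for the propagator across that interval. Its $n$-th Dyson term lies in $\mathcal A$ and has norm at most $\|V\|^n/n!$. Thus $V\mapsto G_V$ is an entire map into $\mathcal A$. If $V$ has no constant term, (C.1) gives

$$G_V\equiv I-i\int\hat V(\theta)\,d\theta\pmod{\mathcal L}. \tag{C.2}$$

Furthermore,

$$(G_V)^g=G_{V^g},\qquad V^g(x,\theta)=V(x+\zeta\cdot e_{\theta-\alpha},\theta-\alpha). \tag{C.3}$$

If $V$ is regular with compact support in $\theta$, then $g\mapsto V^g$ is smooth, so $G_V\in\mathcal A^\infty$. This proves one inclusion in each of (a) and (b).

**3. The linear problem.** For $K\in\mathcal A_0$, write its measure as $a(k,\theta)\,d\rho(k)\,d\theta$ in the coordinates $z=ke_\theta$, $k\ne0$, $0\le\theta<\pi$, with $\rho$ even. Extend $a$ by $a(k,\theta+\pi)=a(-k,\theta)$, and put $V_K=\int e^{ikx}a\,d\rho$. Then $\hat V_K$ is $\pi$-periodic, and

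$$K=\int_0^\pi\hat V_K\,d\theta,\qquad \|K\|=\int_0^\pi\|V_K\|_{\mathcal B}\,d\theta,\qquad V_{K^g}=(V_K)^g. \tag{C.4}$$

If $K$ is self-adjoint, $V_K$ is real.

If also $K\in\mathcal A^\infty$, then $V_K$ is regular. To see this, apply $\partial_\alpha^l\Delta_\zeta^j$ to $K^g$ at $g=0$. This gives $\partial_\theta^l(k^{2j}a)\in L^1(d\rho\,d\theta)$ for all $j,l$. The Sobolev embedding in $\theta$ makes each $k^{2j}a(\cdot,\theta)$ a smooth function of $\theta$ with values in $L^1(d\rho)$.

**4. Exact solution near the identity.** Since $\Theta>3\pi$, there is a smooth $\chi\ge0$ supported in $(2\pi,\Theta)$ with $\sum_j\chi(\theta+j\pi)=1$. For self-adjoint $K\in\mathcal A_0$ with $r=\|K\|\le1/6$, define

$$\Xi_\alpha(K)=i\log G_{\chi(\cdot-\alpha)V_K}.$$

This is a self-adjoint element of $\mathcal A_0$, smooth in $(\alpha,K)$, and $\Xi_\alpha(0)=0$. By (C.4), the potential $\chi(\cdot-\alpha)V_K$ has norm $r$, and its first Dyson term is $-iK$. Differentiating the Dyson and logarithmic series term by term gives

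$$\|d\Xi_\alpha(K)-\mathrm{id}\|\le(e^r-1)+e^r\frac{e^r-1}{2-e^r}<\frac12 .$$

Let $L\in\mathcal A_0$ be self-adjoint with $\|L\|<1/12$. Then $K\mapsto L+K-\Xi_\alpha(K)$ is a contraction of the ball $r\le1/6$. Its fixed point $K(\alpha,L)$ is the unique solution of $\Xi_\alpha(K)=L$ in that ball, and it has norm at most $2\|L\|$. By the implicit function theorem, it is smooth in $(\alpha,L)$.

Equations (C.3) and (C.4) give $\Xi_0(K)^g=\Xi_\alpha(K^g)$. By uniqueness,

$$K(0,L)^g=K(\alpha,L^g).$$

Hence $L\in\mathcal A^\infty$ implies $K(0,L)\in\mathcal A^\infty$. So $e^{-iL}$ is produced exactly by the potential $\chi V_{K(0,L)}$, and this potential is regular when $L\in\mathcal A^\infty$.

**5. Arbitrary unitary elements.** A scalar phase is produced by a potential independent of $x$. So let $S=e^{-iL}\in I+\mathcal A_0$.

Take $V_1=V_L$ on $[0,\pi]$. By (C.1) and (C.2), $SG_{V_1}^{-1}\in I+\mathcal L$. It therefore equals $e^{-iL_1}$ with $L_1\in\mathcal L$ self-adjoint. Approximating $L_1$ by self-adjoint Hermite-finite operators shows that $SG_{V_1}^{-1}$ is a limit of gates in $\mathcal A$. By the last statement of Theorem 2, these gates can be taken to satisfy (2.4).

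Theorem 2 realizes such a gate by a potential $V$ on $[0,\pi]$. Then $V_2(x,\theta)=V(-x,\theta-\pi)$ realizes it on $[\pi,2\pi]$. Approximate $V_1+V_2$ in norm by a regular $V_3$ supported in $(0,2\pi)$ and without constant term. This is done by truncating in $k$ and smoothing in $\theta$.

In this way $SG_{V_3}^{-1}\in I+\mathcal A_0$ is made so close to $I$ that its logarithm has norm less than $1/12$. It lies in $\mathcal A^\infty$ if $S$ does. Step 4 realizes it exactly on $(2\pi,\Theta)$. The sum of that potential and $V_3$ produces $S$, which proves (a) and (b). By (C.3), the same holds on every interval of length greater than $3\pi$.

**6. Short intervals.** Let $K\in\mathcal A^\infty$ correspond to the uniform measure on the unit circle. By (C.1), the singular part of the measure of $e^{-iK}$ charges every arc of that circle. By (C.2), the singular part for $G_V(\Theta,0)$ is carried by the double sector $\{ke_\theta:0\le\theta\le\Theta\}$. For $\Theta<\pi$ these operators cannot be equal. ∎

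**Appendix D**

*Proof of Theorem 4*

We switch the anharmonic terms off and on by arbitrary smooth ramps. We then show that the transitions caused by the ramps can be undone by an element of $\mathcal A^\infty$.

**Lemma** *Let $w(x)$ be regular and let $\theta_*\neq0$. Let $\eta(\theta)$ be smooth and real, equal to $0$ at and beyond $\theta_*$, and equal to $1$ near $0$ and on the half-line that does not contain $\theta_*$. Put $R=G_{\eta w}(0,\theta_*)$. Then there is a unitary $S'\in\mathcal A^\infty$ such that, for every $n$, $RS'h_n$ is an $n$-th eigenfunction of $H+w$.*

*Proof.* A constant term in $w$ only changes $R$ by a phase, so assume there is none. Put $\tilde H=R^*(H+w)R$. Let $\lambda_n$ and $\tilde\psi_n$ be its eigenvalues and normalized eigenvectors. We need $S'h_n$ to be proportional to $\tilde\psi_n$.

**1. Comparison of the two evolutions.** Put $J(\alpha)=e^{i\alpha H}e^{-i\alpha\tilde H}$ and $\eta_\alpha=\eta(\cdot-\alpha)$. For $\alpha$ in a bounded range, choose $\theta_1$ far on the side where $\eta=1$ and $\theta_2$ far on the other side. Then

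$$G_{\eta_\alpha w}(\theta_1,\theta_2)=G_w(\theta_1,\alpha)\,\mathcal R_\alpha R,\qquad G_w(\alpha,0)=e^{i\alpha H}e^{-i\alpha(H+w)}.$$

Consequently,

$$J(\alpha)=G_{\eta_\alpha w}(\theta_1,\theta_2)^*\,G_{\eta w}(\theta_1,\theta_2)\in I+\mathcal A_0. \tag{D.1}$$

Applying $g$ transforms both potentials as in (C.3) and shifts both endpoints. The shift does not affect the product, because the two potentials agree near $\theta_1$ and vanish near $\theta_2$. On the fixed interval, the transformed potentials depend smoothly on $(\alpha,g)$. Hence $(\alpha,g)\mapsto J(\alpha)^g$ is smooth in $\mathcal A$.

Differentiating $e^{-i\alpha\tilde H}=e^{-i\alpha H}J(\alpha)$ at $\alpha=0$ gives

$$\tilde H=H+Q,\qquad Q=iJ'(0)\in\mathcal A_0\cap\mathcal A^\infty .$$

**2. Eigenvectors and eigenvalues.** Since $\mathcal R_\alpha Q$ is smooth in $\alpha$, the operator $Q$ preserves the domain of every power of $H$. The equation $H\tilde\psi_n=(\lambda_n-Q)\tilde\psi_n$ then puts $\tilde\psi_n$ in all these domains. So $\tilde\psi_n$ is a Schwartz function.

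Next we show that $\epsilon_n=\lambda_n-n-\tfrac12\to0$. Fix $0<\epsilon<1/2$. Let the real number $\lambda$ tend to $+\infty$ at distance at least $\epsilon$ from the spectrum of $H$. Then $(H-\lambda)^{-1}\to0$ strongly. Since $Q$ is compact, eventually $\|(H-\lambda)^{-1}Q\|_{\rm op}<1$. Such a $\lambda$ is not an eigenvalue of $H+tQ$ for any $t\in[0,1]$. The $n$-th eigenvalue is continuous in $t$, so $|\epsilon_n|<\epsilon$ for large $n$.

**3. Averaging.** We use averaging over the periodic evolution, as in Weinstein's method [22]. The unitary operator $J(2\pi)=-e^{-2\pi i\tilde H}$ has eigenvalues $e^{-2\pi i\epsilon_n}$. By step 1 of Appendix C,

$$\Lambda=\frac i{2\pi}\log J(2\pi)\in\mathcal A_0\cap\mathcal A^\infty .$$

Its eigenvalue on $\tilde\psi_n$ is $\epsilon_n$ modulo integers, and equals $\epsilon_n$ for large $n$. Thus all eigenvalues of $\tilde H-\Lambda$ are half-integers. For large $n$, the eigenspace of $n+\frac12$ is spanned by $\tilde\psi_n$. Define

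$$Y=\frac1{2\pi}\int_0^{2\pi}e^{i\alpha(\tilde H-\Lambda)}e^{-i\alpha H}d\alpha=\frac1{2\pi}\int_0^{2\pi}e^{-i\alpha\Lambda}J(\alpha)^*d\alpha. \tag{D.2}$$

The second form shows that $Y\in\mathcal A^\infty$ and $Y-I\in\mathcal A_0$. The first shows that $Yh_n=y_n\tilde\psi_n$ for large $n$, where $y_n=\langle\tilde\psi_n,h_n\rangle$. Since $Y-I$ is compact, $|y_n|\to1$.

Choose $n_0$ so that this formula holds with $|y_n|\ge1/2$ for all $n\ge n_0$. Put

$$Y_1=Y+\sum_{n<n_0}\big(|\tilde\psi_n\rangle\langle h_n|-Y|h_n\rangle\langle h_n|\big)\in\mathcal A^\infty .$$

This operator sends every $h_n$ to a multiple of $\tilde\psi_n$, with a coefficient of modulus between $1/2$ and $1$. It is therefore invertible, and $S'=Y_1(Y_1^*Y_1)^{-1/2}\in\mathcal A^\infty$ has the required property. ∎

We now assemble the potential. Put $b_j=\omega_j^{-1/2}$ and $w_j(x)=b_j^2u_j(b_jx)$. When $b=b_j$ is constant and $V=w_j$, the potential (2.2) is $U_j$. The same transformation takes the eigenfunctions $\varphi_n^{(j)}$ of $H+w_j$ to $\psi_n^{(j)}$.

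Choose $\delta>0$ with $\Theta-2\delta>3\pi$. Take smooth ramps such that

- $\eta_0=1$ for $\theta\le\delta/2$ and $\eta_0=0$ for $\theta\ge\delta$;
- $\eta_1=0$ for $\theta\le\Theta-\delta$ and $\eta_1=1$ for $\theta\ge\Theta-\delta/2$.

Put $R_0=G_{\eta_0w_0}(\delta,0)$ and $R_1=G_{\eta_1w_1}(\Theta,\Theta-\delta)$. Apply the Lemma to $\eta_0$ with $\theta_*=\delta$. Apply it also to $\eta_1(\cdot+\Theta)$ with $\theta_*=-\delta$, and rotate the result by $\mathcal R_\Theta$. We obtain unitary $S_0,S_1\in\mathcal A^\infty$ and real $\beta_n,\beta_n'$ with

$$S_0^*R_0\varphi_n^{(0)}=e^{i\beta_n}h_n,\qquad e^{-i\Theta H}R_1S_1h_n=e^{i\beta_n'}\varphi_n^{(1)}\qquad\text{for all }n. \tag{D.3}$$

Let $S$ be the gate with matrix $e^{-i\beta'_m}s_{mn}e^{-i\beta_n}$. By Theorem 3(b), a regular potential $V_*$ supported in $(\delta,\Theta-\delta)$ produces $S_1SS_0^*$. For

$$V=\eta_0w_0+V_*+\eta_1w_1,$$

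the propagator of (2.1) over $[0,\Theta]$ is $e^{-i\Theta H}R_1S_1SS_0^*R_0$. By (D.3), it maps $\varphi_n^{(0)}$ to $\sum_{m<N}s_{mn}\varphi_m^{(1)}$ for $n<N$, and to $e^{i(\beta_n+\beta_n')}\varphi_n^{(1)}$ for $n\ge N$. The transformation (2.2) now gives the theorem, and $s=I$ gives (4.2). ∎
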